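\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\hz}{\hat{0}}
\newcommand{\ho}{\hat{1}}
\newcommand{\av}{\mathbf{a}}
\newcommand{\bv}{\mathbf{b}}
\newcommand{\cv}{\mathbf{c}}
\newcommand{\dv}{\mathbf{d}}
\newcommand{\ev}{\mathbf{e}}
\newcommand{\ab}{\av\bv}
\newcommand{\cd}{\cv\dv}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\HH}{\mathcal{H}}

\title{Toric and affine arrangements via the Euler relation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ehrenborg, Readdy and Slone expressed the $\ab$-index of the face poset
of a regular toric arrangement in terms of the $\ab$-index of its
intersection poset. We derive their formula directly from the Euler
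relation, applied once in each flat. The proof uses no M\"obius
functions, region counts or coalgebras. The same argument gives their
formula for the unbounded complex of an affine arrangement.
\end{abstract}

\section{Introduction}

A hyperplane arrangement determines two posets, one of faces and one of
intersections. The second is much smaller, yet it governs the
enumeration of the first. Zaslavsky~\cite{Zaslavsky} obtained the number
of regions from the M\"obius function of the intersection lattice. For
central arrangements, Bayer and Sturmfels~\cite{BS} counted the chains of
faces lying over a given chain of intersections. Billera, Ehrenborg and
Readdy~\cite{BER} condensed these counts into a single substitution
$\omega$ on noncommutative polynomials.

Ehrenborg, Readdy and Slone~\cite{ERS} carried this theory to the torus.
For an arrangement with intersection poset $\PP$ that cuts $T^n$ into a
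regular cell complex with face poset $T_t$, they proved that
\[
 \Psi(T_t)=(\av-\bv)^{n+1}
 +\frac12\cdot\omega\bigl(\av\cdot H'(\Psi(\PP))\cdot\bv\bigr)^* .
\]
The notation is recalled below. This is the main result of the first
chapter of Slone's dissertation~\cite[Section~1.3]{Slone}, and it is the
theorem we reprove. The original proof establishes toric versions of the
theorems of Zaslavsky and of Bayer and Sturmfels. It then converts the
resulting sum over chains into an operator, using the coproduct
of~\cite{ER_coproducts}, and evaluates that operator case by case with
the recursions of~\cite{BER}.

Two later works shorten parts of this route. Ehrenborg and
Readdy~\cite{ER_manifold} proved a more general theorem on manifold
arrangements. They avoid the Bayer--Sturmfels count by merging the cells
that span the same flat. They still use Zaslavsky invariants and the
coalgebra operators, together with the flag enumeration of Whitney
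stratifications from~\cite{EGR}. Hoster, Stump and Vecchi~\cite{HSV},
settling a conjecture of Dorpalen-Barry, Maglione and Stump~\cite{DMS},
showed by a direct induction that $\omega$ computes a sum of
Bayer--Sturmfels type in any graded poset. This replaces the coalgebra in
the central case, but the region and chain counts are still needed to
relate that sum to faces.

We bypass the sum altogether. Stanley's proof that the $\cd$-index
exists~\cite{Stanley} turns the Euler relation into a recursion with
certain coefficients $s_r$. These coefficients are also the values of
$\omega$ on the factors $(\av-\bv)^{r-1}\bv$ of a chain weight, as
computed in~\cite{HSV}. Hence writing Stanley's recursion in every flat
and iterating gives the formula. Our contribution is this combination.
The two computations behind it take a few lines each, and we include
them. Grouping the cells by flats is the idea of~\cite{ER_manifold}
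mentioned above. Beyond elementary geometry, the only fact we quote is
that a cell decomposition of a torus of positive dimension has Euler
characteristic zero.

Sections~\ref{section_preliminaries} and~\ref{section_toric} contain the
whole proof. In Section~\ref{section_affine} we replace tori by spheres
and obtain the companion theorem on unbounded
regions~\cite[Section~1.4]{Slone}.

\section{Preliminaries}
\label{section_preliminaries}

A graded poset is finite and has a minimal element $\hz$, a maximal
element $\ho\neq\hz$ and a rank function $\rho$. We write
$\rho(x,y)=\rho(y)-\rho(x)$.

\subsection{The ab-index}

In the ring of polynomials in the noncommuting variables $\av$ and $\bv$,
put
\[
 \cv=\av+\bv,\qquad \dv=\av\bv+\bv\av,\qquad \ev=\av-\bv,
\]
so that $\ev^2=\cv^2-2\dv$. Give a chain $\hz=x_0<x_1<\cdots<x_k=\ho$ in
a graded poset $P$ the \emph{weight}
\[
 \ev^{\rho(x_0,x_1)-1}\,\bv\,\ev^{\rho(x_1,x_2)-1}\,\bv\cdots
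 \bv\,\ev^{\rho(x_{k-1},x_k)-1}.
\]
Thus each intermediate rank contributes $\bv$ if the chain visits it and
$\ev$ otherwise. The \emph{$\ab$-index} $\Psi(P)$ is the sum of these
weights. Sorting the chains by $x_1$ gives
\begin{equation}
 \Psi(P)=\ev^{\rho(P)-1}
 +\sum_{\hz<x<\ho}\ev^{\rho(x)-1}\cdot\bv\cdot\Psi([x,\ho]).
 \label{equation_recursion}
\end{equation}
The dual of $P$ has $\ab$-index $\Psi(P)^*$, where $*$ reverses each
monomial. Let $P^+$ be $P$ with a new minimal element adjoined. A chain
of $P^+$ may use or skip the old minimal element, so
\begin{equation}
 \Psi(P^+)=(\bv+\ev)\cdot\Psi(P)=\av\cdot\Psi(P).
 \label{equation_plus}
\end{equation}
Finally, $H'$ is the linear map that deletes the last letter of each
$\ab$-monomial, with $H'(1)=0$.

\subsection{The omega map}

The linear map $\omega$ of~\cite{BER} acts on an $\ab$-monomial by
turning each factor $\av\bv$ into $2\dv$ and every other letter into
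$\cv$. For $r\geq1$ set
\[
 s_r=\ev^{r-1}\cdot\bigl(\bv-(-1)^r\av\bigr)=
 \begin{cases}
  \ev^{r-1}\cv & \text{if $r$ is odd,}\\
  -\ev^{r}     & \text{if $r$ is even.}
 \end{cases}
\]
The next lemma is essentially the case $y=1$ of~\cite[Lemma~3.5]{HSV}.

\begin{lemma}
\label{lemma_omega}
For every $\ab$-polynomial $v$ and every $r\geq1$,
\[
 \omega(\ev^2v)=\ev^2\cdot\omega(v)
 \qquad\text{and}\qquad
 \omega(\ev^{r-1}\bv v)=s_r\cdot\omega(v).
\]
\end{lemma}

\begin{proof}
By definition, $\omega(\bv v)=\cv\,\omega(v)$,
$\omega(\av\av v)=\cv\,\omega(\av v)$ and
$\omega(\av\bv v)=2\dv\,\omega(v)$. Hence
\[
 \omega(\ev\av v)=0
 \qquad\text{and}\qquad
 \omega(\ev\bv v)=(2\dv-\cv^2)\cdot\omega(v)=-\ev^2\cdot\omega(v).
\]
Subtracting gives the first identity. We have just seen the second for
$r=1$ and $r=2$, and the first identity carries it from $r$ to $r+2$.
\end{proof}

\subsection{The Euler relation}

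Let $K$ be a finite poset with a strictly increasing function
$\delta\colon K\to\{0,\ldots,m\}$. The model is the set of nonempty cells
of a complex, with $\delta$ the dimension. Put
$\chi(K)=\sum_{G\in K}(-1)^{\delta(G)}$, and define polynomials $\psi(G)$
recursively by
\begin{equation}
 \psi(G)=\ev^{\delta(G)}
 +\sum_{F<G}\ev^{\delta(G)-\delta(F)-1}\cdot\bv\cdot\psi(F).
 \label{equation_psi}
\end{equation}
Note that $\psi(G)$ depends only on the elements $F\leq G$. If these
elements form an interval $(\hz,G]$ of a graded poset and
$\delta=\rho-1$, then \eqref{equation_psi} is
\eqref{equation_recursion} for the dual of $[\hz,G]$. In that case
$\psi(G)=\Psi([\hz,G])^*$.

We say that $K$ satisfies the \emph{Euler relation in dimension $m$} if
\begin{equation}
 \sum_{G\geq F}(-1)^{\delta(G)}=(-1)^m
 \qquad\text{for every $F\in K$.}
 \label{equation_Euler}
\end{equation}
The following is a form of Stanley's recursion~\cite{Stanley} in which
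$\chi(K)$ is arbitrary.

\begin{lemma}
\label{lemma_Stanley}
If $K$ satisfies the Euler relation in dimension $m$, then
\[
 \sum_{\delta(G)=m}\psi(G)
 =(-1)^m\chi(K)\cdot\ev^m+\sum_{\delta(F)<m}s_{m-\delta(F)}\cdot\psi(F).
\]
\end{lemma}

\begin{proof}
Write $r(F)=m-\delta(F)$. By~\eqref{equation_Euler} we have
$\sum_{G>F}(-1)^{r(G)}=1-(-1)^{r(F)}$. Multiply~\eqref{equation_psi} on
the left by $(-\ev)^{r(G)}$ and sum over $G$ to obtain
\[
 \sum_{G}(-\ev)^{r(G)}\cdot\psi(G)
 =(-1)^m\chi(K)\cdot\ev^m
 +\sum_{r(F)\geq1}\bigl(1-(-1)^{r(F)}\bigr)\cdot\ev^{r(F)-1}\bv\cdot\psi(F).
\]
Move the terms with $r(G)\geq1$ to the right-hand side. Since
$\bv+\ev=\av$, the resulting coefficients are
$(1-(-1)^r)\,\ev^{r-1}\bv-(-\ev)^r=s_r$.
\end{proof}

\section{Toric arrangements}
\label{section_toric}

\subsection{Flats and cells}

Let $n\geq1$. A \emph{toric hyperplane} is the image in
$T^n=\mathbb{R}^n/\mathbb{Z}^n$ of an affine hyperplane with a rational
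normal vector. Let $\HH$ be a finite set of toric hyperplanes. Its
\emph{flats} are the connected components of the nonempty intersections
of members of $\HH$, including $T^n$ itself. A flat is a coset of a closed
connected subgroup, and so is a torus. The \emph{intersection poset}
$\PP$ consists of the flats and $\ho=\emptyset$, ordered by reverse
inclusion.

Every point of $T^n$ lies in a smallest flat. The points whose smallest
flat is $y$ form an open subset of $y$. Its components are the
\emph{cells spanning $y$}. Thus a flat $x$ is the disjoint union of the
cells spanning the flats $y\subseteq x$. Let $K_x$ be the set of these
cells, with $F\leq G$ when $F\subseteq\overline{G}$, and with
$\delta=\dim$.

We assume that the cells form a \emph{regular} cell complex. That is, for
each $k$-dimensional cell $G$ the closure $\overline{G}$ is a union of
cells, and there is a homeomorphism from $\overline{G}$ to a closed
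$k$-ball that takes $G$ to the interior. The \emph{face poset} $T_t$
consists of all cells together with $\hz$ and $\ho$. Each flat is then a
subcomplex, so it contains a flat of dimension zero. Near such a point
$\HH$ is a central arrangement. Hence $\PP$ is graded of rank $n+1$, with
$\rho(x)=n-\dim x$ for each flat $x$.

The next fact is standard for regular subdivisions of closed manifolds.
Here is a direct proof.

\begin{lemma}
\label{lemma_local}
For an $m$-dimensional flat $x$, the poset $K_x$ satisfies the Euler
relation in dimension $m$.
\end{lemma}

\begin{proof}
Let $F\in K_x$ and let $B$ be a small open ball in $x$ centered at a point
$p\in F$. The hyperplanes through $p$ cut $B$ into relatively open convex
pieces, each having $p$ in its closure. The sum of $(-1)^{\dim C}$ over
the pieces $C$ is $(-1)^m$. Indeed, insert the hyperplanes one at a time.
Each cut replaces a piece of dimension $k$ by two of dimension $k$ and one
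of dimension $k-1$, which leaves the sum unchanged.

Every piece is an open subset of a cell $G\geq F$ of $K_x$. Every such
cell meets $B$, and so contains a piece. It remains to see that it
contains only one. By regularity, $p$ has a neighborhood $U\subseteq B$ in
$\overline{G}$ with $U\cap G$ connected. The pieces in $G$ are disjoint
and open in $G$, they cover $U\cap G$, and each of them meets $U$. Hence
there is just one.
\end{proof}

\subsection{The ab-index of the face poset}

\begin{theorem}[Ehrenborg--Readdy--Slone]
\label{theorem_toric}
If a toric hyperplane arrangement with intersection poset $\PP$ cuts
$T^n$ into a regular cell complex with face poset $T_t$, then
\[
 \Psi(T_t)=(\av-\bv)^{n+1}
 +\frac12\cdot\omega\bigl(\av\cdot H'(\Psi(\PP))\cdot\bv\bigr)^* .
\]
\end{theorem}

\begin{proof}
For a flat $x$, let $g(x)$ be the sum of $\psi(G)$ over the cells $G$
spanning $x$. If $x$ is a point, then $g(x)=1$. Otherwise $x$ is a torus
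of positive dimension, so $\chi(K_x)=0$, and
Lemmas~\ref{lemma_Stanley} and~\ref{lemma_local} give
\begin{equation}
 g(x)=\sum_{x<y<\ho}s_{\rho(x,y)}\cdot g(y).
 \label{equation_flat}
\end{equation}

Next let $K$ consist of all the cells of $T^n$ and two incomparable copies
of the maximal element of $T_t$. Each copy has $\delta=n+1$ and
$\psi=\Psi(T_t)^*$. Since $(-1)^n+2(-1)^{n+1}=(-1)^{n+1}$,
Lemma~\ref{lemma_local} for $x=T^n$ shows that $K$ satisfies the Euler
relation in dimension $n+1$. Also $\chi(K)=2(-1)^{n+1}$. Thus
Lemma~\ref{lemma_Stanley} gives
\begin{equation}
 2\Psi(T_t)^*=2\ev^{n+1}+\sum_{\hz\leq y<\ho}s_{\rho(y)+1}\cdot g(y).
 \label{equation_top}
\end{equation}

Substitute~\eqref{equation_flat} repeatedly into~\eqref{equation_top},
and then apply Lemma~\ref{lemma_omega}. We obtain
\begin{equation}
 2\Psi(T_t)^*-2\ev^{n+1}
 =\sum s_{r_1}\cdots s_{r_k}
 =\omega\Bigl(\sum\ev^{r_1-1}\bv\cdots\ev^{r_k-1}\bv\Bigr).
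 \label{equation_chains}
\end{equation}
Both sums run over the nonempty chains of flats $y_1<\cdots<y_k$ in which
$y_k$ is a point, with $r_1=\rho(y_1)+1$ and $r_i=\rho(y_{i-1},y_i)$ for
$i\geq2$.

The argument of $\omega$ is the total weight of the chains of $\PP^+$ that
visit a coatom. The weights of these chains end in $\bv$, and the weights
of all other chains end in $\ev$. The map $w\mapsto H'(w)\cdot\bv$ fixes
the former and sends the latter to zero. By~\eqref{equation_plus}, the
argument of $\omega$ is therefore
$H'(\Psi(\PP^+))\cdot\bv=\av\cdot H'(\Psi(\PP))\cdot\bv$. Divide by $2$
and apply $*$.
\end{proof}

\begin{example}
Suppose that $n=2$ and that $\PP$ has $p$ points and $q$ incidences
between points and lines. The middle sum in~\eqref{equation_chains} is
\[
 p\cdot(s_3+s_1s_2)+q\cdot(s_2s_1+s_1^3)
 =2p\cdot(\cv\dv-\dv\cv)+2q\cdot\dv\cv .
\]
Hence $\Psi(T_t)=\ev^3+p\cdot\dv\cv+(q-p)\cdot\cv\dv$. The lines $y=3x$,
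$x=2y$ and $y=1/5$ have $p=7$ and $q=15$. This gives
$\ev^3+7\dv\cv+8\cv\dv$, the value found in~\cite[Section~1.3]{Slone} by
counting flags.
\end{example}

\section{The complex of unbounded regions}
\label{section_affine}

Now let $\HH$ be a finite arrangement of affine hyperplanes in
$\mathbb{R}^n$, where $n\geq1$. As in~\cite{ERS,Slone}, we assume that it
is \emph{essential}, meaning that the normal vectors span $\mathbb{R}^n$.
Let $\LL_{ub}$ consist of the intersections of positive dimension, ordered
by reverse inclusion, together with $\ho$. Let $T_{ub}$ consist of the
unbounded faces together with $\hz$ and $\ho$. These posets are graded, of
ranks $n$ and $n+1$. For $x<\ho$ in $\LL_{ub}$, let $K_x$ be the poset of
unbounded faces contained in $x$, with $\delta=\dim-1$.

\begin{lemma}
\label{lemma_unbounded}
If $\dim x=m+1$, then $K_x$ satisfies the Euler relation in dimension $m$,
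and $\chi(K_x)=1+(-1)^m$.
\end{lemma}

\begin{proof}
A face above an unbounded face is unbounded, and a face meets a ball in a
convex set. So the count of pieces in the proof of Lemma~\ref{lemma_local}
gives the Euler relation.

The value $1+(-1)^m$ is the Euler characteristic of a large sphere in $x$.
To verify it directly, begin with $m+1$ hyperplanes that meet $x$ in a
single common point. The sum of $(-1)^{\dim F}$ over all the faces they
cut out in $x$ is $(-1)^{m+1}$, and only that point is bounded. So the
formula holds at this stage. Insert the other hyperplanes one at a time,
and suppose that an unbounded face $F$ is cut into $F_+$, $F_0$ and $F_-$.
If $F_0$ is unbounded, then so are $F_+$ and $F_-$. Conversely, if $F_+$
and $F_-$ are both unbounded, choose a ray in each. Some convex
combination of the two directions is parallel to the new hyperplane. It is
nonzero because $F$ contains no line, and so $F_0$ is unbounded. Thus
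either all three parts are unbounded, or only one is and it has the
dimension of $F$. In both cases $\chi$ is unchanged.
\end{proof}

\begin{theorem}[Ehrenborg--Readdy--Slone]
\label{theorem_unbounded}
For an essential arrangement in $\mathbb{R}^n$,
\[
 \Psi(T_{ub})=\omega\bigl(\av\cdot\Psi(\LL_{ub})\bigr)^* .
\]
\end{theorem}

\begin{proof}
Since $\omega(1)=1$ and $\omega(\ev)=0$, Lemma~\ref{lemma_omega} gives
$2\omega(\ev^m)=(1+(-1)^m)\,\ev^m$. For $x<\ho$ in $\LL_{ub}$, let $g(x)$
be the sum of $\psi(G)$ over the unbounded faces with affine hull $x$. As
$\rho(x,\ho)=\dim x$, Lemmas~\ref{lemma_Stanley}
and~\ref{lemma_unbounded} yield
\begin{equation}
 g(x)=2\omega\bigl(\ev^{\rho(x,\ho)-1}\bigr)
 +\sum_{x<y<\ho}s_{\rho(x,y)}\cdot g(y).
 \label{equation_sphere}
\end{equation}
As before, adjoin two copies of the maximal element of $T_{ub}$ to the
poset of all unbounded faces. The result satisfies the Euler relation in
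dimension $n$ and has $\chi=1+(-1)^n$. Hence~\eqref{equation_sphere} also
holds at the new minimal element of $\LL_{ub}^+$, if we give $g$ the value
$2\Psi(T_{ub})^*$ there.

By~\eqref{equation_recursion} and Lemma~\ref{lemma_omega}, the polynomials
$2\omega(\Psi([x,\ho]))$ obey the same recursion on $\LL_{ub}^+$. They
therefore equal $g(x)$. Evaluate at the minimal element and
use~\eqref{equation_plus}.
\end{proof}

The proof allows $\HH$ to be central. In that case
Theorem~\ref{theorem_unbounded} is the theorem of Billera, Ehrenborg and
Readdy~\cite{BER} for hyperplane arrangements.

\section{Concluding remarks}

The two theorems differ only through the term $(-1)^m\chi(K)\cdot\ev^m$ of
Lemma~\ref{lemma_Stanley}. For a toric flat this term vanishes unless the
flat is a point. So every chain in~\eqref{equation_chains} must end at a
point, which accounts for the operator $w\mapsto H'(w)\cdot\bv$. The
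factor $1/2$ and the summand $(\av-\bv)^{n+1}$ both come from doubling the
maximal element.

We have kept the regularity hypothesis of~\cite{ERS,Slone}, and have not
treated the non-regular subdivisions or the submanifolds of higher
codimension allowed in~\cite{ER_manifold}. There each incidence $F<G$ is
weighted by the Euler characteristic of a link. It would be interesting to
have a proof of the corresponding weighted Euler relation that is as
elementary as that of Lemma~\ref{lemma_local}.

\end{document}
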